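\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\scX}{\mathcal{X}}
\newcommand{\scR}{\mathcal{R}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\title{On K-stability of normal crossing pairs and abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide which simple normal crossing log Fano pairs on $\pr^n$ are K-semistable, completely for $n\leq 3$ and under a numerical hypothesis in every dimension. This gives new K\"ahler-Einstein metrics on abelian covers of projective space.
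\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold carries a K\"ahler-Einstein metric exactly when it is K-polystable \cite{CDS,Tian}. For a Galois cover of projective space, this condition can be read off from the branch divisor, weighted by the ramification \cite{LZ,Zhuang}. One is therefore led to ask which log Fano pairs on $\pr^n$ are K-semistable. Fujita has answered this for arrangements of hyperplanes \cite{Fuj21}. Here we consider components of any degree, meeting transversally.

Let $X_1,\hdots,X_r\subset\pr^n$ be smooth hypersurfaces of degrees $d_1,\hdots,d_r$, whose sum has simple normal crossings. For rational numbers $0\leq c_i<1$, put
\[\Delta=\sum_i c_iX_i,\qquad \eta=\frac{1}{n+1}\sum_i c_id_i.\]
We assume $\eta<1$, which means that $(\pr^n,\Delta)$ is log Fano.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{hyp}
\sum_i\max\{c_i-\eta,0\}\leq\eta.
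\end{equation}
Then $(\pr^n,\Delta)$ is K-semistable if and only if
\begin{equation}\label{crit}
d_i(1-c_i)\geq 1-\eta\quad\text{for all } i.
\end{equation}
\end{theorem}

Condition (\ref{crit}) says only that no component $X_i$ destabilises the pair. The hypersurfaces are not assumed to be general. In low dimensions the hypothesis (\ref{hyp}) can be removed, and the problem is then settled.

\begin{corollary}\label{lowdim}
Suppose that $n\leq 3$, or more generally that each $d_i$ is either $1$ or at least $(n+1)/2$. Then $(\pr^n,\Delta)$ is K-semistable if and only if (\ref{crit}) holds.
\end{corollary}

Now let $f_i$ be an equation of $X_i$, and let $m_i\geq 2$ divide $d_i$. The variety
\begin{equation}\label{cover}
Y=V(y_1^{m_1}-f_1,\hdots,y_r^{m_r}-f_r)\subset\pr(1^{n+1},d_1/m_1,\hdots,d_r/m_r)
\end{equation}
is a smooth abelian cover of $\pr^n$. Its anti-canonical bundle is $\scO_Y(\iota)$, where $\iota=n+1-\sum_i(d_i-d_i/m_i)$.

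\begin{theorem}\label{covers}
Suppose that $\iota>0$ and that $\kappa=\iota/(n+1)$ satisfies
\[\sum_i\max\{\kappa-1/m_i,0\}\leq 1-\kappa.\]
Then $Y$ is K-polystable, and so admits a K\"ahler-Einstein metric. It is K-stable unless it is a projective space or a quadric.
\end{theorem}

For instance, the hypothesis holds whenever $\iota\leq (n+1)/(r+1)$, whatever the orders $m_i$ are. Further examples are in Section \ref{examples}.

The closest earlier result is due to Campo-DeVleming-Duarte Guerreiro \cite[Theorem 1.6]{CDD}, who treat the covers (\ref{cover}) with $\iota\leq(n+1)/\max_i m_i$. This is the case in which every term of the sum in Theorem \ref{covers} vanishes. Criteria for cyclic and other Galois covers go back to Arezzo-Ghigi-Pirola \cite{AGP}, Li-Sun \cite{LS} and Dervan \cite{Der}. As for pairs, the case $r=1$ was computed by Li-Sun for a conic \cite{LS}, and by Zhang-Zhou under the assumption that $X_1$ is itself K-semistable \cite{ZZ}. Some examples with two components of low degree were computed by Loginov-Zhou \cite{LoZ}.

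The proof of Theorem \ref{main} starts from a valuation which destabilises the pair optimally. We show that spreading a valuation out along translations of $\C^{n+1}$ lowers its log discrepancy by at least as much as it lowers its expected vanishing order on $-K_{\pr^n}$. For the optimal valuation, this produces a rational vector field transverse to one of the $X_i$ on the associated degeneration. Whether or not this vector field has a pole, we use it to construct a valuation which destabilises more.

\medskip
\noindent{\bf Notation and conventions:} The ground field is $\C$, and $n\geq 2$. We write $N=n+1$ and $\kappa=1-\eta$, and let $P=\bigoplus_m P_m=\C[x_1,\hdots,x_N]$. Thus $-K_{\pr^n}-\Delta$ has degree $\kappa N$.

\section{Preliminaries on K-stability}

We use the valuative description of K-stability, for which \cite{Xu} is a general reference. Translations do not preserve degrees, so it is convenient to work on the cone $\C^N$.

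Let $w$ be a quasi-monomial valuation on a function field of transcendence degree $M$. Choose coordinates $z_1,\hdots,z_M$ in which $w$ is monomial, allowing weights equal to zero. A rational form of top degree can be written as $\omega=\varphi\, d\log z_1\wedge\hdots\wedge d\log z_M$, and we set $w(\omega)=w(\varphi)$. This does not depend on the coordinates (compare \cite[Section 5]{JM}). Since each $d\log g$ has logarithmic poles on a suitable model, we have
\begin{equation}\label{jac}
w(dg_1\wedge\hdots\wedge dg_M)\geq w(g_1)+\hdots+w(g_M).
\end{equation}

\begin{definition}
A \emph{homogeneous valuation} is a quasi-monomial valuation $w$ of $\Frac P$ such that $w(\sum g_m)=\min w(g_m)$ for $g_m\in P_m$. We let $w(P_1)$ be its least value on a linear form, and put
\[A(w)=w(dx_1\wedge\hdots\wedge dx_N),\qquad S(w)=\lim_{m\to\infty}\frac{\max\sum_j w(g_j)}{m\dim P_m},\]
where the maximum is over all bases $(g_j)$ of $P_m$.
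\end{definition}

The maximum is attained by the bases compatible with the filtration defined by $w$. Homogeneous valuations with $w(P_1)=0$ correspond to quasi-monomial valuations on $\pr^n$. For these, $A$ is the log discrepancy and $S$ is the expected vanishing order of $\scO(1)$. Set
\[\delta=\inf_{w}\frac{A(w)-\sum_i c_iw(f_i)}{\kappa N S(w)},\]
where $w$ runs over the non-trivial homogeneous valuations with $w(P_1)=0$.

\begin{theorem}\cite{Fuj19,Li,FO,BJ,BX}\label{valuative}
The pair $(\pr^n,\Delta)$ is K-semistable if and only if $\delta\geq 1$. It is K-stable if and only if the quotient above is greater than $1$ for every divisorial valuation on $\pr^n$.
\end{theorem}

Put $\lambda=\delta\kappa$ and
\[B(w)=A(w)-\sum_i c_iw(f_i)-\lambda N S(w).\]
Adding $t$ times the degree to $w$ increases $A$ by $Nt$, and increases $S$ and $w(P_1)$ by $t$. Hence every homogeneous valuation satisfies
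\begin{equation}\label{basic}
B(w)\geq(\kappa-\lambda)N\,w(P_1).
\end{equation}

We will need the existence of optimal destabilisations, due to Liu-Xu-Zhuang and building on Blum-Liu-Zhou.

\begin{theorem}\cite[Theorem 1.2]{LXZ}, \cite{BLZ}\label{optimal}
If a log Fano pair has $\delta<1$, then $\delta$ is computed by a prime divisor over it, and this divisor induces a special test configuration.
\end{theorem}

Suppose that $\delta<1$. Let $F$ be such a divisor, and let $u$ be the homogeneous valuation with $u(P_1)=0$ corresponding to $\ord_F$. Then $B(u)=0$. The domain
\[R=\gr_u P\]
is bigraded, by \emph{degree} and by \emph{weight}. We write $\bar g\in R$ for the initial form of $g\in P$, which has weight $u(g)$.

Choose a linear form $x$ with $u(x)=0$, and a local equation $z$ of $F$. Then $\Frac R=\C(F)(\bar x,\bar z)$. We can write
\[dx_1\wedge\hdots\wedge dx_N=x^Nz^{A(u)}\,d\log x\wedge d\log z\wedge\theta,\]
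where $\theta$ restricts to a non-zero form of top degree on $F$. Replacing $x,z,\theta$ by $\bar x,\bar z,\theta|_F$ defines a rational form $\omega$ of top degree on $\Spec R$.

\begin{lemma}\label{normal}
The ring $R$ is finitely generated and normal, and $\omega$ has neither zeros nor poles in codimension one.
\end{lemma}

\begin{proof}
Let $(\scX,\Delta_\scX)\to\C$ be the special test configuration, and let $\tau$ be the coordinate on $\C$. The closure $H$ of the hyperplane $V(x)$ is an ample $\Q$-Cartier Weil divisor, and $-K_\scX-\Delta_\scX\sim_\Q\kappa NH$. Its section ring is the extended Rees algebra $\scR\subset P[\tau^{\pm1}]$ of $u$, and $R=\scR/(\tau)$.

The ring $\scR$ is finitely generated. As $(\scX,\Delta_\scX)$ is klt and log Fano over $\C$, the cone $\Spec\scR$ is of klt type, and so is Cohen-Macaulay. Thus $R$ is Cohen-Macaulay. The central fibre $\scX_0$ is a normal Cartier divisor, so $\scX$ is smooth and $H$ is Cartier at the codimension one points of $\scX_0$. Therefore $R$ is regular in codimension one, and hence normal.

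The form $\tau^{-A(u)}dx_1\wedge\hdots\wedge dx_N\wedge d\tau$ has neither zeros nor poles on $\Spec\scR$. By adjunction it induces $\pm\omega$ on $V(\tau)$, which gives the last claim.
\end{proof}

Finally we recall how K-stability behaves under Galois covers. The passage from a pair to a cyclic cover appears in \cite{LS,Der}, and the general statement is due to Liu-Zhu and Zhuang.

\begin{theorem}\cite{LZ,Zhuang}\label{galois}
Let $\pi:Y\to X$ be a finite Galois morphism from a Fano variety, with $K_Y=\pi^*(K_X+\Delta)$. Then $Y$ is K-polystable if and only if $(X,\Delta)$ is.
\end{theorem}

\section{Proof of main theorem}

We begin with two ways of producing new valuations. The first spreads a valuation out along translations. For $p\in\C^N$, we write $\partial_p$ for differentiation in the direction $p$.

Note that for fixed $w$ and $p\neq0$, the differences $w(g)-w(\partial_pg)$ are bounded above. Indeed, we may assume $\partial_p=\partial/\partial x_1$, and apply (\ref{jac}) to $dg\wedge dx_2\wedge\hdots\wedge dx_N$.

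\begin{lemma}\label{translate}
Let $w$ be a homogeneous valuation, let $p_1,\hdots,p_\rho$ be linearly independent, and write $\partial_j=\partial_{p_j}$. Let $a$ be a real number such that
\begin{enumerate}
\item[(i)] $w(\partial_jg)\geq w(g)-a$ for all $g\in P$ and all $j$;
\item[(ii)] $w(\det(\partial_jq_l))=\sum_l w(q_l)-\rho a$ for some non-zero $q_1,\hdots,q_\rho\in P$.
\end{enumerate}
For $t\leq a$, the formula
\[w_t(g)=\min_{\alpha\in\mathbb{N}^\rho}\big(w(\partial^\alpha g)+|\alpha|t\big)\]
defines a homogeneous valuation, and
\[A(w_t)\leq A(w)-\rho(a-t),\qquad NS(w_t)\geq NS(w)-\rho(a-t).\]
\end{lemma}

\begin{proof}
Extend $w$ to a valuation $\tilde w$ on $(\Frac P)(s_1,\hdots,s_\rho)$ which is monomial in the $s_j$, with $\tilde w(s_j)=t$. Let $\sigma:\C^N\times\C^\rho\to\C^N$ be translation by $\sum s_jp_j$. By Taylor's formula, $w_t=\tilde w\circ\sigma^*$. The restriction of a quasi-monomial valuation to a subfield is quasi-monomial, since equality in Abhyankar's inequality passes to subfields. The formula for $w_t$ shows that it is homogeneous.

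Write $d\mathbf{x}=dx_1\wedge\hdots\wedge dx_N$, and consider the identity
\[\sigma^*(d\mathbf{x})\wedge dq_1\wedge\hdots\wedge dq_\rho=\pm\det(\partial_jq_l)\,d\mathbf{x}\wedge ds_1\wedge\hdots\wedge ds_\rho.\]
Express $d\mathbf{x}$ on the left in monomial coordinates for $w_t$. Then (\ref{jac}) shows that $\tilde w$ is at least $A(w_t)+\sum_l w(q_l)$ on the left hand side. By (ii), its value on the right hand side is $\sum_l w(q_l)-\rho a+A(w)+\rho t$. This gives the first inequality.

For the second, choose coordinates with $\partial_j=\partial/\partial x_j$, and let $e(g)$ be the total degree of $g$ in $x_1,\hdots,x_\rho$. By (i),
\[w_t(g)\geq w(g)-e(g)(a-t).\]
Two filtrations of a finite-dimensional vector space have a common compatible basis, a fact used in the same way by Abban-Zhuang \cite{AZ}. Take such a basis of $P_m$ for the filtrations given by $w$ and $e$. The mean value of $e$ on it is the same as on the monomials, namely $\rho m/N$. Summing over the basis and letting $m\to\infty$ finishes the proof.
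\end{proof}

For the next two lemmas we assume that $\delta<1$, and keep the notation $u$, $F$, $R$, $\omega$ of the previous section. The second construction perturbs $u$ by a valuation on its degeneration, a technique of Li-Xu \cite{LX}.

\begin{lemma}\label{perturb}
Let $h$ be a divisorial valuation of $\Frac R$, homogeneous for both gradings. Let $G\subset P$ be a finite set of non-zero homogeneous polynomials. Let $0\neq y\in P_d$ with $d\geq1$, and suppose that the algebra $R/(\bar y)$ is generated by bihomogeneous elements of $R$ on which $h\geq0$. Then for all small rational $\eps>0$ there is a homogeneous valuation $w$, with discrete value group, such that
\begin{gather*}
w(g)=u(g)+\eps h(\bar g)\quad\text{for } g\in G,\\
A(w)=A(u)+\eps h(\omega),\qquad NS(w)\geq NS(u)+\eps h(\bar y)/d.
\end{gather*}
\end{lemma}

\begin{proof}
Enlarge $G$ to contain $y$, and lifts of finitely many generators of $R/(\bar y)$ as in the statement. Being bihomogeneous, $h$ is monomial in $\bar x,\bar z$ over $\C(F)$. Its restriction to $\C(F)$ is trivial or divisorial.

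Suppose that it is divisorial. Choose a log resolution of $\pr^n$ on which its centre is a divisor $\Gamma\subset F$, cut out at its generic point by local coordinates $z,z'$ with $F=V(z)$. We can arrange that, at this point, each $g\in G$ is a unit times a monomial in $x,z,z'$. We can arrange the same for the coefficient of $dx_1\wedge\hdots\wedge dx_N$ with respect to a generating logarithmic form. Let $w$ be the monomial valuation with
\[w(x)=\eps h(\bar x),\qquad w(z)=1+\eps h(\bar z),\qquad w(z')=\eps h(\bar z').\]
The formulas for $w(g)$ and $A(w)$ follow at once. If $h$ is trivial on $\C(F)$, the same construction works with $z'$ omitted.

Filter $R_m$ by the powers of $\bar y$. This gives a basis whose elements have the form $\bar y^k\bar M$, with $M$ a monomial in the chosen lifts. Since $R$ is a domain with the Hilbert function of $P$, the mean value of $k$ is
\[\frac{\sum_{k\geq1}\dim P_{m-kd}}{\dim P_m}=\frac{m}{Nd}+o(m).\]
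The polynomials $y^kM$ form a basis of $P_m$ compatible with $u$, and $w(y^kM)\geq u(y^kM)+\eps kh(\bar y)$. The bound on $S(w)$ follows.
\end{proof}

We next look at the leading parts of the constant vector fields. Let $\mu$ be the least number such that
\[u(\partial_pg)\geq u(g)-\mu\quad\text{for all } p\in\C^N,\ g\in P.\]
It is a positive integer, because $u$ is positive on some polynomial, and a suitable derivative of this polynomial is a non-zero constant. Each $\partial_p$ induces a derivation $D_p$ of $R$, which lowers degree by $1$ and weight by $\mu$. Let $\rho\geq1$ be the dimension of the span of the $D_p$ over $\Frac R$.

Let $Z\subset\pr^n$ be the centre of $u$. The weight zero part $R^0$ of $R$ is the homogeneous coordinate ring of $Z$. If $u(f_i)>0$, then $Z\subset X_i$. As $X_i$ is smooth, some $\partial_pf_i$ then has weight zero. Hence $u(f_i)\leq\mu$ for every $i$. Put
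\[T=\{i: u(f_i)=\mu\}.\]
For $i\in T$ we have
\begin{equation}\label{gradient}
D_p\bar f_i=(\partial_pf_i)|_Z\in R^0.
\end{equation}
Since $\sum X_i$ has simple normal crossings, the differentials $df_i$ with $i\in T$ are linearly independent at \emph{every} point of $Z$. In particular $\rho\geq|T|$.

\begin{lemma}\label{rank}
We have $\rho(1-\lambda)\leq\sum_{i\in T}c_i$. If (\ref{hyp}) holds, then $\rho=|T|$.
\end{lemma}

\begin{proof}
Choose $p_1,\hdots,p_\rho$ and homogeneous $q_1,\hdots,q_\rho\in P$ with $\det(D_{p_j}\bar q_l)\neq0$. Then Lemma \ref{translate} applies to $u$ with $a=\mu$. Take $t=\mu-1\geq0$.

As $u\geq0$ on $P$, we have $u_t(g)\geq\min\{u(g),t\}$ for all $g\in P$. Thus $u_t(P_1)\geq0$. Moreover $u_t(f_i)\geq u(f_i)-1$ for $i\in T$, and $u_t(f_i)\geq u(f_i)$ for $i\notin T$. By (\ref{basic}) and $B(u)=0$,
\[0\leq B(u_t)\leq-\rho+\sum_{i\in T}c_i+\lambda\rho.\]
This is the first claim. If (\ref{hyp}) holds, then since $\lambda<\kappa$,
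\[\rho(1-\lambda)\leq\sum_{i\in T}c_i\leq(|T|+1)\eta<(|T|+1)(1-\lambda).\]
Hence $\rho\leq|T|$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
The divisor $X_i$ has log discrepancy $1-c_i$ with respect to the pair, and $S(\ord_{X_i})=1/(Nd_i)$. So K-semistability implies (\ref{crit}).

Conversely, assume (\ref{hyp}) and (\ref{crit}), and suppose that $\delta<1$. By Lemma \ref{rank}, $|T|=\rho\geq1$. Choose $i\in T$ for which $d=d_i$ is least. Evaluation on the $\bar f_j$ with $j\in T$ identifies the span of the $D_p$ with $(\Frac R)^T$. So there is a unique derivation $E$ in this span with
\[E\bar f_i=1,\qquad E\bar f_j=0\quad\text{for } j\in T\setminus\{i\}.\]

Let $D_1,\hdots,D_N$ be the derivations induced by the $\partial/\partial x_k$. Let $\zeta$ be a point of $Z$, not necessarily closed, and let $\ell$ be a linear form which does not vanish at $\zeta$. The matrix with entries $\ell^{1-d_j}\,\partial f_j/\partial x_k$, for $j\in T$, has full rank at $\zeta$. It therefore has a right inverse over $\scO_{Z,\zeta}$. By (\ref{gradient}) and the uniqueness of $E$,
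\begin{equation}\label{formula}
\bar\ell^{\,d-1}E=\sum_k b_kD_k\quad\text{for some } b_k\in\scO_{Z,\zeta}.
\end{equation}
In particular $E$ is bihomogeneous, lowering degree by $d$ and weight by $\mu$. There are two cases.

\medskip
\noindent\emph{Case 1: $E$ preserves $R$.} Since $E$ lowers degree, it is locally nilpotent. As $E\bar f_i=1$, the slice theorem \cite[Chapter 1]{Freu} shows that $R=R'[\bar f_i]$ is a polynomial ring over $R'=\ker E$. Every element of weight less than $\mu$ lies in $R'$. So $R'$ contains $R^0$, and contains $\bar f_j$ for all $j\neq i$.

Let $h$ be minus the degree in $\bar f_i$. By Lemma \ref{normal}, $\omega$ has neither zeros nor poles on the affine line $\Spec(\Frac R')[\bar f_i]$. It is therefore the product of $d\bar f_i$ with a rational form on $\Spec R'$, and $h(\omega)=-1$.

Apply Lemma \ref{perturb} with $y=f_i$, and with $G$ consisting of the $f_j$ and a basis of $P_1$. For small $\eps$ we obtain $w$ with $w(P_1)\geq0$ and
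\[B(w)\leq\eps\Big(-1+c_i+\frac{\lambda}{d}\Big).\]
The right hand side is negative, because $\lambda<\kappa\leq d(1-c_i)$. This contradicts (\ref{basic}).

\medskip
\noindent\emph{Case 2: $E$ does not preserve $R$.} There is a homogeneous $g\in P$ with $E\bar g\notin R$. As $R$ is normal, $E\bar g$ has a pole along a prime divisor of $\Spec R$. Let $h$ be the order of vanishing along this divisor. It is bihomogeneous, since $E\bar g$ is. We have $h\geq0$ on $R$, and $h(\omega)=1$ by Lemma \ref{normal}.

Among the linear forms of weight zero, choose $\ell$ for which $\nu=h(\bar\ell)$ is least. Then $h$ has a centre $\zeta$ on $Z$, and $\ell$ does not vanish at $\zeta$. In (\ref{formula}) we have $h(b_k)\geq0$, so for some $k$,
\[0\leq h(D_k\bar g)\leq\nu(d-1)-1.\]
In particular $\nu\geq1$. Write $\partial=\partial/\partial x_k$. Then $\partial g$ has weight $u(g)-\mu$ and initial form $D_k\bar g$.

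Apply Lemma \ref{perturb} with $y=\ell$, and with $G$ consisting of $g$, $\partial g$, a basis of $P_1$, and the non-zero $\partial^\alpha f_j$ for $\alpha\geq0$. We obtain $w$ with
\[A(w)=A(u)+\eps,\qquad NS(w)\geq NS(u)+\eps\nu,\qquad w(P_1)>0.\]
Let $a$ be the supremum of $w(q)-w(\partial q)$ over non-zero $q\in P$. It is attained, since it is finite and the value group is discrete. Taking $q=g$ shows that $a\geq\mu-\eps\nu(d-1)+\eps$. Now apply Lemma \ref{translate} to $w$ and the single derivation $\partial$, with
\[t=a-\eps\geq\mu-\eps\nu(d-1).\]
For small $\eps$ we have $t>0$, and so
\[A(w_t)\leq A(u),\qquad S(w_t)\geq S(u),\qquad w_t(P_1)>0.\]

We claim that $w_t(f_j)\geq u(f_j)$ for all $j$, that is,
\[w(\partial^\alpha f_j)+\alpha t\geq u(f_j)\quad\text{for all } \alpha\geq0.\]
For $\alpha=0$ this holds because $h\geq0$ on $R$. For $\alpha\geq1$ we have $w(\partial^\alpha f_j)\geq0$, while $t>\mu-1$ and $2t>\mu$ for small $\eps$. This leaves only the case $\alpha=1$ and $j\in T$, where it suffices to show that
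\[w(\partial f_j)\geq\eps\nu(d-1).\]
If $u(\partial f_j)>0$, this is clear for small $\eps$. Otherwise the initial form of $\partial f_j$ is a form of degree $d_j-1$ in the linear forms of weight zero. The value of $h$ on it is then at least $\nu(d_j-1)\geq\nu(d-1)$, by the choice of $i$. The claim follows.

Thus $B(w_t)\leq B(u)=0$. But $w_t(P_1)>0$ and $\lambda<\kappa$, so this again contradicts (\ref{basic}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{lowdim}]
The necessity of (\ref{crit}) did not use (\ref{hyp}), so it is enough to show that (\ref{crit}) implies (\ref{hyp}). Let $J=\{i:c_i>\eta\}$, which we may assume is not empty. If $d_i=1$, then (\ref{crit}) says that $c_i\leq\eta$. Hence $d_i\geq N/2$ for $i\in J$, and
\[\sum_{i\in J}(c_i-\eta)\leq\frac{2}{N}\sum_{i\in J}c_id_i-\eta\leq\eta.\qedhere\]
\end{proof}

To pass to covers we interpolate in the coefficients, as in \cite{LS,Der,CDD}.

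\begin{proof}[Proof of Theorem \ref{covers}]
If $r=1$ and $d_1=2$, then $Y$ is a quadric, which is K-polystable. We exclude this case.

Take $c_i=1-1/m_i$, so that $K_Y$ is the pullback of $K_{\pr^n}+\Delta$. Then $1-\eta=\iota/N$, and the hypothesis of the theorem is (\ref{hyp}). It is unchanged when $\Delta$ is scaled. Also (\ref{crit}) holds strictly, since $d_i/m_i\geq1>\kappa$. By Theorem \ref{main}, $(\pr^n,s_0\Delta)$ is K-semistable for some rational $s_0>1$.

For a divisorial valuation $v$ on $\pr^n$, consider the affine function
\[\beta(s)=A(v)-NS(v)+s\sum_ic_i\big(d_iS(v)-v(f_i)\big).\]
It is non-negative at $s=0$ and at $s=s_0$. Suppose that $\beta(1)=0$, so that $\beta$ vanishes identically. As $\beta(0)=0$ and $\pr^n$ is K-polystable, $v$ induces a product test configuration \cite[Theorem 4.1]{BX}. So $v$ is monomial in suitable linear coordinates, and $S(v)$ is the mean of its weights.

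A smooth hypersurface of degree at least two is GIT semistable, and it is stable if its degree is at least three \cite{MFK}. Thus $v(f_i)\leq d_iS(v)$ for every $i$, and the inequality is strict if $d_i\geq3$. If all the $X_i$ are quadrics then $r\geq2$, and $\sum X_i$ is GIT stable by \cite[Section 3]{CDD}. So in every case one of the inequalities is strict, which is a contradiction.

Hence $\beta(1)>0$ for all $v$, and $(\pr^n,\Delta)$ is K-stable by Theorem \ref{valuative}. By Theorem \ref{galois}, $Y$ is K-polystable, and so is K\"ahler-Einstein \cite{CDS,Tian}. Finally, a smooth well formed Fano weighted complete intersection other than a projective space or a quadric has finite automorphism group \cite[Theorem 1.3]{PS}. In that case K-polystability is K-stability.
\end{proof}

\begin{remark}
For $n\geq4$ our answer is only partial, as we do not know whether (\ref{hyp}) can be dropped. It is used once, in Lemma \ref{rank}, to rule out $\rho>|T|$.
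\end{remark}

\section{Examples}\label{examples}

We end with some explicit cases, and compare them with the bound $\iota\leq(n+1)/\max_im_i$ of \cite{CDD}. Throughout, the only assumption on the hypersurfaces is that their sum has simple normal crossings.

\begin{example}[Plane curves and surfaces]
For $n\leq3$, Corollary \ref{lowdim} shows that the K-semistable coefficients depend only on the degrees. For two conics meeting transversally, the log Fano pair $(\pr^2,c_1X_1+c_2X_2)$ is K-semistable exactly when
\[4c_1-2c_2\leq3,\qquad 4c_2-2c_1\leq3.\]
Setting $c_2=0$ recovers the bound $3/4$ of Li-Sun \cite{LS}. For a quadric $X_1$ and a cubic $X_2$ in $\pr^3$, the conditions are
\[6c_1-3c_2\leq4,\qquad 9c_2-2c_1\leq8.\]
\end{example}

\begin{example}[Bidouble covers]
Let $r=2$ and $m_1=m_2=2$. Then $Y$ is Fano when $d_1+d_2<2(n+1)$. By Theorem \ref{covers}, it is K\"ahler-Einstein provided that also
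\[d_1+d_2\geq\tfrac{2}{3}(n+1).\]
The earlier bound requires $d_1+d_2\geq n+1$.
\end{example}

\begin{example}[Covers of mixed orders]
Let $m_1=\hdots=m_{r-1}=2$, and let $m_r=m$ be arbitrary. Theorem \ref{covers} applies whenever
\[0<\iota\leq\frac{n+1}{2},\]
with no restriction on $r$ or $m$. The earlier bound is $\iota\leq(n+1)/m$, which allows only $\iota\leq2$ once $m>(n+1)/3$.
\end{example}

\begin{example}[Complete intersections]
If $m_i=d_i=d$ for all $i$, then
\[Y=V(y_1^d-f_1,\hdots,y_r^d-f_r)\subset\pr^{n+r}\]
is a complete intersection in ordinary projective space. It is a K\"ahler-Einstein Fano manifold for
\[r(d-1)<n+1\leq(r+1)d,\]
while the earlier bound covers $n+1\leq rd$. For $r\geq2$ these varieties are K-stable, as is predicted for all smooth Fano complete intersections of codimension at least two \cite[Conjecture 1.2]{CDD}.
\end{example}

\end{document}
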